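\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\CC}{\mathcal C}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\e}{\mathfrak e}
\newcommand{\tca}{\mathcal T(\mathcal C)}
\newcommand{\sub}[1]{\medskip\noindent\textbf{#1.}\ }
\newenvironment{stmt}[1]{\par\medskip\noindent\textbf{#1.}\ \itshape}{\par\medskip}

\title{A short proof of the classification of torsion Hermitian forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
M.~Farber classified the non-degenerate Hermitian forms on torsion objects of a finite von Neumann category. We give a short proof of this classification, based on the spectral theorem and on cancellation of finite projections. It shows that every such form is a discriminant form, that congruence of discriminant forms amounts to congruence of excisions, and that the positive and negative parts form a complete system of invariants. The last statement was known for superfinite categories. We obtain it for all finite categories, and we show that these need not be superfinite.
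\end{abstract}

\maketitle

\section*{\S 0. Introduction}

The behavior near zero of the spectrum of the Laplacian on a universal cover gives the invariants of S.~Novikov and M.~Shubin \cite{NS}, whose homotopy invariance is due to M.~Gromov and M.~Shubin \cite{GS}. In the work of M.~Farber \cite{Fa1}, \cite{Fa2} and W.~L\"uck \cite{Lu} this part of the spectrum is represented by a \emph{torsion object} of an abelian category. For an odd-dimensional manifold the torsion object of middle dimension carries a linking form \cite{Fa4}.

Forms of this kind were classified by Farber \cite{Fa3}. Over a finite von Neumann category $\CC$, his result consists of three statements:

\smallskip
{\itshape
$\bullet$ each non-degenerate torsion Hermitian form is the discriminant form of a Hermitian form in $\CC$ (\cite{Fa3}, Theorem 4.7);

$\bullet$ two forms in $\CC$ have congruent discriminant forms exactly when they have congruent excisions (\cite{Fa3}, Theorem 4.8);

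$\bullet$ a non-degenerate torsion form splits into a positive and a negative part and, if $\CC$ is superfinite, the isomorphism types of the two underlying objects are a complete system of invariants (\cite{Fa3}, Theorems 5.3, 7.4, 7.7).\par}
\smallskip

In \cite{Fa3} the first statement is reached through two successive excisions, controlled by norm estimates. The second uses three square roots defined by contour integrals. The third depends on the first two and, in addition, on an interpolation theorem of M.~G.~Krein's type and on the invariance of spectra that superfiniteness provides. I know of no other proof in the literature.

The purpose of this paper is to derive all three statements from three short arguments, \emph{without assuming superfiniteness}. No result of \cite{Fa3} is used.

In \S 1 we recall the definitions, and in \S 2 we give the proof. The first statement comes from a Cayley transform, with no excision. The other two are proved together. A single inequality shows that the spectral subspaces of two presentations interlace (Lemma 2.5), and interlacing is turned into a congruence by bracketing one infinite sum in two ways (Lemma 2.6). In \S 3, which is not needed for the classification, we remove superfiniteness from Farber's criterion for hyperbolicity. We also give a counterexample to the conjecture in \cite{Fa3}, 7.3, that finite categories are superfinite.

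Several ingredients are borrowed. The first and last steps of 2.4 (symmetrizing a presentation, and passing from an invertible presentation to a discriminant form) are Farber's. The step between them is the cosine--sine normal form of a self-adjoint relation, due to F.~S.~Rofe-Beketov \cite{RB}, cf.\ \cite{P}, \S 2. Case (b) of Lemma 2.5 is the familiar argument for the invariance of spectral density functions up to dilatation \cite{GS}, \cite{Fa2}; case (a) is a version which keeps track of signs. Cutting the spectrum along a geometric progression, as in Lemma 2.6, goes back to G.~K\"othe's classification of operator ranges, cf.\ P.~Fillmore and J.~Williams \cite{FW}, and the rebracketing is that of the Schr\"oder--Bernstein theorem. For congruence of self-adjoint operators in the algebra of all bounded operators see G.~Fongi and A.~Maestripieri \cite{FM}.

\bigskip
\centerline{\bf Contents}
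\smallskip

\S 1. Torsion objects and Hermitian forms.

\S 2. Classification of torsion Hermitian forms.

\S 3. Hyperbolic forms and superfiniteness.

\section*{\S 1. Torsion objects and Hermitian forms}

In this section we restate the definitions of \cite{Fa3} in the language of operators.

\sub{1.1. Finite von Neumann categories}
Throughout, $\CC$ is a finite von Neumann category. We choose $\CC$-admissible scalar products and use them to identify each object with its dual. Then $\CC$ is an additive category of Hilbert spaces and bounded operators, closed under adjoints and kernels, whose spaces of morphisms are weakly closed. \emph{Finiteness} means that no object is isomorphic to a proper closed subobject.

Each $\hom_\CC(A,A)$ is a finite von Neumann algebra, and $\hom_\CC(A,B)$ is a corner of $\hom_\CC(A\oplus B,A\oplus B)$. Hence spectral subspaces, bounded Borel functions of normal operators, polar decompositions and strong limits all remain in $\CC$. All operators below are morphisms of $\CC$.

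We write $A\simeq B$ if there is a unitary $A\to B$, and $A\preceq B$ if there is an isometric embedding. Three standard facts will be used.

\begin{enumerate}
\item[(A)] \emph{If there is an injective morphism $A\to B$, then $A\preceq B$.} This is the polar decomposition.
\item[(B)] \emph{A right invertible morphism $w:A\to A$ is invertible.} Indeed, $w^*$ maps $A$ isomorphically onto a closed subobject, which must be $A$.
\item[(C)] \emph{If $A\oplus B\simeq A\oplus B'$, then $B\simeq B'$.} This says that equivalent projections in a finite von Neumann algebra have equivalent complements, cf.\ \cite{T}, Proposition V.1.38.
\end{enumerate}

\sub{1.2. Torsion objects}
An object of the \emph{torsion category} $\tca$ is a morphism $(\alpha:A'\to A)$ of $\CC$ with dense image. A morphism from it to $(\beta:B'\to B)$ is an operator $f:A\to B$ with $f\alpha=\beta g$ for some $g$, taken modulo operators of the form $\beta F$.

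An injective self-adjoint $\alpha:A\to A$ defines the torsion object $\X_\alpha=(\alpha:A\to A)$. \emph{Up to isomorphism there are no others.} Indeed, if $\alpha:A'\to A$ has dense image, then $|\alpha^*|$ is injective, and the polar decomposition gives $\alpha=|\alpha^*|v$ and $|\alpha^*|=\alpha v^*$. So $1_A$ is an isomorphism from $(\alpha:A'\to A)$ to $\X_{|\alpha^*|}$.

From now on $\alpha:A\to A$ and $\beta:B\to B$ are injective and self-adjoint. Then $f$ determines $g$, and we write morphisms $\X_\alpha\to\X_\beta$ as classes of pairs:
\[
[f,g]=[f+\beta F,\ g+F\alpha],\qquad\text{where}\quad f\alpha=\beta g. \tag{1-1}
\]
They are added and composed componentwise. The \emph{duality} $\e$ of $\tca$ takes the form
\[
\e(\X_\alpha)=\X_\alpha,\qquad \e[f,g]=[g^*,f^*]. \tag{1-2}
\]

\sub{1.3. Hermitian forms}
A \emph{torsion Hermitian form} is a morphism $\phi:\X\to\e(\X)$ with $\e(\phi)=\phi$. It is \emph{non-degenerate} if it is an isomorphism. A \emph{congruence} from $\phi$ to $\psi$ is an isomorphism $u$ with $\phi=\e(u)\psi u$. Likewise, a Hermitian form in $\CC$ is a self-adjoint operator, and $\alpha$ is congruent to $\beta$ if $\alpha=h^*\beta h$ with $h$ invertible. Both kinds of congruence are denoted by $\cong$.

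The \emph{discriminant form} of $\alpha$ is the non-degenerate form $\phi_\alpha=[1,1]$ on $\X_\alpha$. We have
\[
\phi_{\alpha\oplus\beta}=\phi_\alpha\perp\phi_\beta,\qquad -\phi_\alpha\cong\phi_{-\alpha}, \tag{1-3}
\]
the congruence being $[-1,1]:\X_\alpha\to\X_{-\alpha}$. A torsion form is \emph{positive (negative) definite} if it is congruent to $\phi_\alpha$ for a positive (negative) operator $\alpha$.

\sub{1.4. Excision}
An \emph{excision} of a form in $\CC$ is what remains after removing a summand which is orthogonal to the rest, with respect to the form, and on which the form is invertible. Thus $\alpha$ and $\beta$ \emph{have congruent excisions} if and only if
\[
\alpha\cong\delta\oplus\alpha_0,\qquad \beta\cong\delta\oplus\beta_0 \tag{1-4}
\]
for some form $\delta$ and some invertible forms $\alpha_0$, $\beta_0$.

\emph{Relation \textup{(1-4)} implies $\phi_\alpha\cong\phi_\beta$.} Indeed, $\X_{\alpha_0}$ and $\X_{\beta_0}$ vanish by (1-1). Moreover, congruent forms have congruent discriminant forms: if $\alpha=h^*\gamma h$ with $h$ invertible, then $[(h^*)^{-1},h]:\X_\alpha\to\X_\gamma$ is inverse to its own dual.

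\section*{\S 2. Classification of torsion Hermitian forms}

In this section we state and prove the classification. We write $\alpha=\alpha_+\oplus(-\alpha_-)$ for the splitting of $\alpha$ along its positive and negative spectral subspaces, so that $\alpha_\pm$ are positive and injective. For $t>0$, let $E_\alpha(t)\subset A$ be the spectral subspace of $\alpha$ for the \emph{open interval} $(0,t)$. Note that $E_{\alpha_\pm}(t)=E_{\pm\alpha}(t)$.

\begin{stmt}{2.1. Theorem}
For every non-degenerate Hermitian form $\phi$ in $\tca$ there is an injective self-adjoint morphism $\beta$ of $\CC$ with $\phi\cong\phi_\beta$.
\end{stmt}

\begin{stmt}{2.2. Theorem}
For injective self-adjoint morphisms $\alpha$ and $\beta$ of $\CC$ the following conditions are equivalent:
\begin{enumerate}
\item[(i)] $\phi_\alpha\cong\phi_\beta$;
\item[(ii)] $\alpha$ and $\beta$ have congruent excisions;
\item[(iii)] $\X_{\alpha_+}$ is isomorphic to $\X_{\beta_+}$, and $\X_{\alpha_-}$ is isomorphic to $\X_{\beta_-}$;
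\item[(iv)] there is $c\in(0,1)$ such that, for both signs and all $t\in(0,1]$,
\[
E_{\pm\alpha}(ct)\preceq E_{\pm\beta}(t),\qquad E_{\pm\beta}(ct)\preceq E_{\pm\alpha}(t).
\]
\end{enumerate}
\end{stmt}

\begin{stmt}{2.3. Corollary}
Every non-degenerate Hermitian form in $\tca$ is an orthogonal sum of a positive definite and a negative definite form. Let $\phi=\phi_+\perp\phi_-$ and $\psi=\psi_+\perp\psi_-$ be any two such sums, with underlying objects $\X_\pm$ and $\Y_\pm$. Then $\phi\cong\psi$ if and only if there are isomorphisms $\X_+\to\Y_+$ and $\X_-\to\Y_-$.
\end{stmt}

\begin{proof}
The first claim follows from Theorem 2.1 and (1-3). For the second, choose positive injective $\alpha_\pm$, $\beta_\pm$ with $\phi_\pm\cong\phi_{\pm\alpha_\pm}$ and $\psi_\pm\cong\phi_{\pm\beta_\pm}$. By (1-3), $\X_\pm$ is isomorphic to $\X_{\alpha_\pm}$ and $\Y_\pm$ to $\X_{\beta_\pm}$. The claim is therefore (i)$\Leftrightarrow$(iii) for $\alpha_+\oplus(-\alpha_-)$ and $\beta_+\oplus(-\beta_-)$.
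\end{proof}

\sub{2.4. Proof of Theorem 2.1}
By 1.2 we may assume that $\phi$ is a form on some $\X_\alpha$. Since $\phi=\frac12(\phi+\e(\phi))$, we can write
\[
\phi=[f,f^*],\qquad f\alpha=\alpha f^*. \tag{2-1}
\]
We shall replace $f$ by an invertible operator.

As $\phi$ is invertible, $ff'-\alpha F=1$ for some $f'$ and $F$. Taking adjoints, we see that $x\mapsto(f^*x,\alpha x)$ is bounded below, so $ff^*+\alpha^2$ is invertible. By (2-1),
\[
(f+i\alpha)(f+i\alpha)^*=ff^*+\alpha^2=(f-i\alpha)(f-i\alpha)^*.
\]
Hence $f\pm i\alpha$ are invertible, by (B), and $(f-i\alpha)^{-1}(f+i\alpha)$ is unitary. Write this unitary as $e^{2i\theta}$, where $\theta^*=\theta$ and $\|\theta\|\le\pi/2$. The invertible operator $k=(f-i\alpha)e^{i\theta}$ satisfies $f\pm i\alpha=ke^{\pm i\theta}$, that is,
\[
f=k\cos\theta,\qquad \alpha=k\sin\theta. \tag{2-2}
\]
The operator $s=\tan(\theta/2)$ is bounded and self-adjoint, and $\cos\theta+(\sin\theta)s=1$. Therefore $k=f+\alpha s$, and $\phi=[k,k^*]$ by (1-1).

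Now $\beta=k\alpha=f\alpha+\alpha s\alpha$ is injective and self-adjoint. The isomorphism $u=[k,1]:\X_\alpha\to\X_\beta$ satisfies
\[
\e(u)\,\phi_\beta\,u=[1,k^*]\,[k,1]=[k,k^*]=\phi,
\]
as required. \qed

\medskip
Theorem 2.2 rests on two lemmas. The first passes from an isomorphism to a comparison of spectral subspaces, and the second goes back.

\begin{stmt}{2.5. Lemma}
Let $u=[f,g]:\X_\alpha\to\X_\beta$ be an isomorphism. Suppose that either
\begin{enumerate}
\item[(a)] $u$ is a congruence from $\phi_\alpha$ to $\phi_\beta$, or
\item[(b)] $\beta$ is positive.
\end{enumerate}
Then, if $c>0$ is small enough, $E_\alpha(ct)\preceq E_\beta(t)$ for all $t\in(0,1]$.
\end{stmt}

\begin{proof}
Write $u^{-1}=[f',g']$. In case (a) we have $u^{-1}=\e(u)$, and we take $g'=f^*$. By (1-1) there is $F$ with
\[
g'g=1+F\alpha. \tag{2-3}
\]
Put $K=\|g'\|\,\|f\|+\|F\|$, and let $cK<1$. By (A), it suffices to show that $g$, followed by the orthogonal projection onto $E_\beta(t)$, is injective on $E_\alpha(ct)$.

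Suppose that $x\in E_\alpha(ct)$ and that $y=gx$ is orthogonal to $E_\beta(t)$. We have $\beta y=f\alpha x$, and we claim that
\[
\operatorname{Re}\langle g'y,\alpha x\rangle\le t^{-1}\|g'\|\,\|f\|\,\|\alpha x\|^2. \tag{2-4}
\]
In case (a), note that $\lambda\le\lambda^2/t$ for all real $\lambda\notin(0,t)$. Hence
\[
\langle g'y,\alpha x\rangle=\langle y,\beta y\rangle\le t^{-1}\|\beta y\|^2=t^{-1}\|f\alpha x\|^2,
\]
which gives (2-4). In case (b), $y$ lies in the spectral subspace of $\beta$ for $[t,\infty)$. So $\|y\|\le t^{-1}\|\beta y\|=t^{-1}\|f\alpha x\|$, which gives (2-4) again.

By (2-3), $x=g'y-F\alpha x$. Using first (2-4) and $t\le1$, and then $x\in E_\alpha(ct)$, we obtain
\[
0\le\langle x,\alpha x\rangle\le Kt^{-1}\|\alpha x\|^2\le cK\langle x,\alpha x\rangle.
\]
Thus $\langle x,\alpha x\rangle=0$. Since $\alpha$ is positive and injective on $E_\alpha(ct)$, it follows that $x=0$.
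\end{proof}

\begin{stmt}{2.6. Lemma}
Let $\alpha$ and $\beta$ be positive and injective, and let $c\in(0,1)$. If $E_\alpha(ct)\preceq E_\beta(t)$ and $E_\beta(ct)\preceq E_\alpha(t)$ for all $t\in(0,1]$, then $\alpha$ and $\beta$ have congruent excisions.
\end{stmt}

\begin{proof}
For $n\ge0$ put $V_n=E_\alpha(c^n)$ if $n$ is even, and $V_n=E_\beta(c^n)$ if $n$ is odd. Let $S_n=V_n\ominus V_{n+2}$. This is the spectral subspace of $\alpha$ or $\beta$ for $[c^{n+2},c^n)$, and we denote by $\sigma_n$ the restriction of that operator to $S_n$.

By hypothesis $V_{n+1}\preceq V_n$, so $V_n\simeq V_{n+1}\oplus W_n$ for some object $W_n$. Then
\[
V_{n+2}\oplus S_n=V_n\simeq V_{n+2}\oplus W_{n+1}\oplus W_n,
\]
and (C) provides unitaries $U_n:S_n\to W_n\oplus W_{n+1}$. We arrive at two bracketings:
\[
\begin{aligned}
V_0&=S_0\oplus S_2\oplus\cdots\simeq(W_0\oplus W_1)\oplus(W_2\oplus W_3)\oplus\cdots,\\
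V_1&=S_1\oplus S_3\oplus\cdots\simeq(W_1\oplus W_2)\oplus(W_3\oplus W_4)\oplus\cdots.
\end{aligned} \tag{2-5}
\]
The sums on the right are objects of $\CC$, because the $U_n$ with even $n$ realize all the $W_n$ as mutually orthogonal subobjects of $V_0$.

Let $\delta$ be the operator on $\bigoplus_{n\ge1}W_n$ which is multiplication by $c^n$ on $W_n$. For $n\ge0$ let $\delta_n$ be the operator $c^n\oplus c^{n+1}$ on $W_n\oplus W_{n+1}$. Both $\sigma_n$ and $\delta_n$ have spectrum in $[c^{n+2},c^n]$. Hence $h_n=\delta_n^{-1/2}U_n\sigma_n^{1/2}$ satisfies
\[
h_n^*\delta_nh_n=\sigma_n,\qquad \|h_n\|\le c^{-1},\qquad \|h_n^{-1}\|\le c^{-1}.
\]
So $h_0\oplus h_2\oplus\cdots$ and $h_1\oplus h_3\oplus\cdots$ are isomorphisms in $\CC$, and they give congruences
\[
\alpha|_{V_0}\cong 1_{W_0}\oplus\delta,\qquad \beta|_{V_1}\cong\delta.
\]
Finally, $\alpha\ge1$ on $V_0^\perp$ and $\beta\ge c$ on $V_1^\perp$. This proves (1-4).
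\end{proof}

\sub{2.7. Proof of Theorem 2.2}
(i)$\Rightarrow$(iv). If $[f,g]$ is a congruence from $\phi_\alpha$ to $\phi_\beta$, then the same pair defines a congruence from $\phi_{-\alpha}$ to $\phi_{-\beta}$, by (1-1) and (1-2). Apply Lemma 2.5(a) to these two congruences and to their inverses.

(iii)$\Rightarrow$(iv). Apply Lemma 2.5(b) to the two isomorphisms and to their inverses.

(iv)$\Rightarrow$(ii) and (iii). By Lemma 2.6, $\alpha_+$ and $\beta_+$ have congruent excisions, and so do $\alpha_-$ and $\beta_-$. This gives (iii), by 1.4. Changing the sign of the second pair and adding it to the first gives (ii).

(ii)$\Rightarrow$(i). This was shown in 1.4. \qed

\section*{\S 3. Hyperbolic forms and superfiniteness}

In this section we give one application, and then show that superfiniteness is a real restriction.

A form $\phi:\X\to\e(\X)$ is \emph{hyperbolic} if there is a direct summand $i:\Y\to\X$ which is a kernel of $\e(i)\phi$. For superfinite categories the next statement is Theorem 7.10 of \cite{Fa3}, and the deduction is essentially the one given there.

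\begin{stmt}{3.1. Corollary}
Over any finite von Neumann category, a non-degenerate torsion Hermitian form $\phi$ is hyperbolic exactly when its positive and negative parts $\X_+$ and $\X_-$ are isomorphic.
\end{stmt}

\begin{proof}
If they are isomorphic, then $\phi\cong\phi_+\perp(-\phi_+)$ by Corollary 2.3 and (1-3), and we take the diagonal for $\Y$.

Conversely, let $i$ be as above. Then $\e(i)\phi$ has a right inverse $j:\e(\Y)\to\X$. Replacing $j$ by $j-\frac12\,i\,\e(j)\phi j$, we may assume that $\e(j)\phi j=0$. The morphism $(i,j):\Y\oplus\e(\Y)\to\X$ is an isomorphism, under which $\phi$ has the matrix $\left[\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right]$. So $1\oplus(-1)$ is a congruence from $\phi$ to $-\phi$. By (1-3) the positive part of $-\phi$ is $\X_-$, and Corollary 2.3 applies.
\end{proof}

\sub{3.2. Example}
According to \cite{Fa3}, 7.1 and 7.2, the category $\CC$ is \emph{superfinite} if, for endomorphisms of any object, the relation $f\alpha=\alpha g$ with $\alpha$ injective and $f$ invertible forces $g$ to be invertible.

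Consider the finite von Neumann algebra $\mathcal M=\prod_{n\ge1}M_n(\mathbf C)$ of bounded sequences of matrices. Define $\alpha,J\in\mathcal M$ on the standard basis of each $\mathbf C^n$ by
\[
\alpha e_k=2^{-k}e_k,\qquad Je_k=e_{k+1}\quad(k<n),\qquad Je_n=0.
\]
Then $\alpha$ is injective and $\alpha J=\frac12J\alpha$, so that
\[
(1-\tfrac12J)\,\alpha=\alpha\,(1-J). \tag{3-1}
\]
The operator $1-\frac12J$ is invertible, since $\|J\|=1$. The operator $1-J$ is not, since it sends the vector $e_1+\dots+e_n$, of norm $\sqrt n$, to $e_1$.

Hence \emph{a category is not superfinite if one of its endomorphism algebras contains $\mathcal M$ as a von Neumann subalgebra.} In particular, the assertion of \cite{Fa3}, 7.3, about measurable fields requires a bound on the dimensions of the fibers. Also, every $\mathrm{II}_1$ factor contains $\mathcal M$: take orthogonal projections of traces $2^{-n}$, $n\ge1$, and divide the $n$-th into $n$ equivalent pieces. So superfiniteness fails for the finitely generated Hilbert modules over any $\mathrm{II}_1$ factor, such as the von Neumann algebra of a non-abelian free group. Corollary 2.3 shows that the objects $\X_\pm$, from which the Novikov--Shubin signatures of \cite{Fa4} are computed, are well defined up to isomorphism in these categories too.

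\end{document}
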